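\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\tr}{\operatorname{tr}}

\title{An asymptotic form of Zauner's conjecture\\ over the quaternions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tight projective $2$-design for $\mathbb{H}^d$ consists of $d(2d-1)$ equiangular lines, and no infinite family is known.
We show that three relaxations of this problem have asymptotically optimal solutions in every dimension.
First, the smallest weighted projective $2$-design for $\mathbb{H}^d$ has size $2d^2+O(d^{1.525})$, and $2d+2$ orthonormal bases suffice when $2d+1$ is a prime power.
Next, $\mathbb{H}^d$ contains $2d^2$ lines whose pairwise squared cosines all equal $(1+O(d^{-0.23}))/d$.
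Finally, Gerzon's bound on exactly equichordal $k$-dimensional subspaces is asymptotically sharp, over the reals as well as the quaternions, whenever $k\to\infty$ and $k=o(d)$.
\end{abstract}

\section{Introduction}

Take $\mathbb{F}\in\{\mathbb{R},\mathbb{C},\mathbb{H}\}$ and $d\geq2$, view $\mathbb{F}^d$ as a right vector space, and write $\sigma$ for the uniform probability measure on its unit sphere.
Under $\langle A,B\rangle:=\operatorname{Re}\tr(A^*B)$, the Hermitian matrices in $\mathbb{F}^{d\times d}$ form a real Hilbert space of dimension $G_{\mathbb{F}}(d)$, where
\[
G_{\mathbb{R}}(d)=\tfrac{1}{2}d(d+1),
\qquad
G_{\mathbb{C}}(d)=d^2,
\qquad
G_{\mathbb{H}}(d)=d(2d-1).
\]
Abbreviate $[n]:=\{1,\ldots,n\}$.
Unit vectors $\{x_i\}_{i\in[n]}$ form a \textbf{weighted projective $2$-design} for $\mathbb{F}^d$ if there are positive weights $\{w_i\}_{i\in[n]}$ such that
\begin{equation}
\label{eq.design}
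\sum_{i\in[n]}w_i(x_i^*Ax_i)^2=\int(x^*Ax)^2\,d\sigma(x)
\qquad\text{for every Hermitian }A\in\mathbb{F}^{d\times d}.
\end{equation}
Distinct subspaces of a common dimension are \textbf{equichordal} if their orthogonal projections $\{P_i\}_{i\in[n]}$ have the same inner product $\langle P_i,P_j\rangle$ for all $i\neq j$.
Equichordal lines are called \textbf{equiangular}.
The number $G_{\mathbb{F}}(d)$ bounds these two kinds of configuration from opposite sides:

\begin{proposition}[see~\cite{BannaiH:85,ConwayHS:96,Levenshtein:98}]\
\label{prop.bounds}
\begin{itemize}
\item[(a)]
If $\{x_i\}_{i\in[n]}$ is a weighted projective $2$-design for $\mathbb{F}^d$, then $\{x_ix_i^*\}_{i\in[n]}$ spans the Hermitian matrices, and so $n\geq G_{\mathbb{F}}(d)$.
Equality forces equal weights and equiangularity.
\item[(b)]
(Gerzon's bound) An equichordal family in $\mathbb{F}^d$ has at most $G_{\mathbb{F}}(d)$ members.
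\end{itemize}
\end{proposition}

A design that achieves equality in (a) is said to be \textbf{tight}.
Zauner's conjecture~\cite{Zauner:99} asks for such a design in every complex dimension.
A proof has recently been announced, building on~\cite{ApplebyFK:25,RadchenkoW:26}; see the account in~\cite{VanLooO:26}.
(We do not use it.)
Earlier, Iverson, King, and Mixon~\cite{IversonKM:21} showed that the quantitative approach of~\cite{PandeyPPR:20} amounts to minimizing the size of a weighted design, and Jasper and Mixon~\cite{JasperM:25} then obtained weighted designs for $\mathbb{C}^d$ of size $d^2+O(d^{1.525})$.

Much less is known over the quaternions.
Tight designs exist for $d\in\{2,3\}$~\cite{CohnKM:16,EtTaoui:20}, and \cite{IversonKM:21} closes with the question of larger $d$.
When $d$ is a power of $4$, Kantor's quaternionic Kerdock line sets~\cite{Kantor:95} give designs of size $d(2d+1)$.
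For general $d$, the best constructions we know of come from complex space, and they lose a factor of $2$ on either side: designs for $\mathbb{C}^{2d}$ give designs for $\mathbb{H}^d$ with about $4d^2$ points, while $\mathbb{C}^d\subseteq\mathbb{H}^d$ contains about $d^2$ equiangular lines.
The real case has a similar gap.
De Caen~\cite{deCaen:00} found about $\frac29d^2$ equiangular lines in a sparse sequence of dimensions, and complex lines give about $\frac14d^2$ equichordal planes.
Gerzon's bound is attained for infinitely many $d$ by subspaces of dimension $(d-1)/2$~\cite{CalderbankHRSS:99}.

In this paper, we close these gaps asymptotically for three relaxations of the problem, in which we give up equal weights, exactly equal angles, or rank one.
We do not settle the existence of exactly tight designs.
In Section~2, we show that Proposition~\ref{prop.bounds}(a) is asymptotically sharp over $\mathbb{H}$.
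The key is that a complex design of Roy and Scott~\cite{RoyS:07} is invariant under a quaternionic structure, so that its members span only half as many quaternionic lines.
In Section~3, we perturb this design to obtain $2d^2$ nearly equiangular lines, and we locate the point at which the quaternionic Welch bound stops being asymptotically sharp.
In Section~4, we make the distances exactly equal by passing to subspaces.
This shows that Proposition~\ref{prop.bounds}(b) is asymptotically sharp over both $\mathbb{R}$ and $\mathbb{H}$, even if the dimension of the subspaces grows arbitrarily slowly.

\section{The weighted setting}

Let $n_{\mathbb{H}}(d)$ denote the size of the smallest weighted projective $2$-design for $\mathbb{H}^d$.
This section is devoted to the following construction:

\begin{theorem}
\label{thm.weighted}
For every odd prime power $q\geq2d+1$, there is a weighted projective $2$-design for $\mathbb{H}^d$ that consists of
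\[
\binom{q}{2}\text{ vectors of weight }\frac{4d}{(2d+1)q(q-1)}
\qquad\text{and}\qquad
d\text{ vectors of weight }\frac{1}{d(2d+1)}.
\]
If $q=2d+1$, then it is a union of $2d+2$ orthonormal bases, with constant weight on each.
\end{theorem}

\begin{corollary}
\label{cor.weighted}
It holds that $n_{\mathbb{H}}(d)=2d^2+O(d^{1.525})$.
If $2d+1$ is a prime power, then $2d^2-d\leq n_{\mathbb{H}}(d)\leq2d^2+2d$.
\end{corollary}

\begin{proof}
The lower bounds are Proposition~\ref{prop.bounds}(a).
By~\cite{BakerHP:01}, the interval $[x-x^{0.525},x]$ contains a prime for all sufficiently large $x$.
Thus, the least odd prime power $q\geq2d+1$ satisfies
\begin{equation}
\label{eq.gap}
q=2d+O(d^{0.525}),
\end{equation}
and Theorem~\ref{thm.weighted} gives the upper bounds.
\end{proof}

For this choice of $q$, the two weights have ratio $1+O(d^{-0.475})$.
The number of bases in Theorem~\ref{thm.weighted} is within one of optimal.
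Indeed, the rank-one projections from $m$ orthonormal bases span a space of dimension at most $1+m(d-1)$, and so Proposition~\ref{prop.bounds}(a) requires $m\geq2d+1$.
Here are some small cases; the last row is the least possible size of a complex design for $\mathbb{C}^{2d}$.

\begin{center}
\begin{tabular}{|r|rrrrrrrrr|}
\hline
$d$&5&6&7&8&9&10&11&12&13\\\hline
$G_{\mathbb{H}}(d)$&45&66&91&120&153&190&231&276&325\\
Theorem~\ref{thm.weighted}&60&84&143&144&180&263&264&312&364\\
$4d^2$&100&144&196&256&324&400&484&576&676\\\hline
\end{tabular}
\end{center}

To prove Theorem~\ref{thm.weighted}, we work with a complex model of $\mathbb{H}^d$.
Let $V$ be a complex Hilbert space of dimension $2d$ whose inner product is conjugate-linear in the first variable, and let $J\colon V\to V$ be antiunitary with $J^2=-I$.
The rules
\begin{equation}
\label{eq.model}
x\mathrm{j}:=Jx,
\qquad
x^*y:=\langle x,y\rangle+\mathrm{j}\langle Jx,y\rangle
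\end{equation}
turn $V$ into a quaternionic Hilbert space isometric to $\mathbb{H}^d$.
In particular,
\begin{equation}
\label{eq.modulus}
|x^*y|^2=|\langle x,y\rangle|^2+|\langle Jx,y\rangle|^2.
\end{equation}
Quaternionic Hermitian matrices correspond to the self-adjoint operators $A$ on $V$ that commute with $J$, and these satisfy
\begin{equation}
\label{eq.pairing}
x^*Ax=\langle x,Ax\rangle=\langle Jx,AJx\rangle.
\end{equation}

The following notation is used throughout the paper.
Let $q\geq5$ be an odd prime power, fix a nontrivial additive character $\psi$ of $\mathbb{F}_q$, and select a nonempty set $S\subseteq\mathbb{F}_q^\times$ with $S=-S$.
A multiplicative character $\chi$ is \textbf{odd} if $\chi(-1)=-1$ and \textbf{even} otherwise; we denote the trivial character by $\mathbf{1}$.
For $a,b\in\mathbb{F}_q$, define unit vectors in $\mathbb{C}^S$ by
\[
z_{b,a,\chi}(t):=|S|^{-1/2}\chi(t)\psi(bt^2+at),
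\qquad
x_{a,\chi}:=z_{0,a,\chi},
\]
and let $\{e_t\}_{t\in S}$ be the standard basis.
Given a multiplicative character $\theta$, put
\[
(J_\theta f)(t):=\theta(t)\overline{f(-t)},
\qquad f\in\mathbb{C}^S.
\]

\begin{lemma}
\label{lem.symmetry}
The map $J_\theta$ is antiunitary, $J_\theta^2=\theta(-1)I$, and
\[
J_\theta z_{b,a,\chi}=\chi(-1)\,z_{-b,a,\theta\overline{\chi}},
\qquad
J_\theta e_t=\theta(-t)\,e_{-t}.
\]
\end{lemma}

\begin{proof}
The map is complex conjugation followed by a monomial unitary.
Next,
\[
(J_\theta^2f)(t)=\theta(t)\overline{\theta(-t)}f(t)=\theta(-1)f(t).
\]
The first displayed identity holds because
\[
\theta(t)\overline{\chi(-t)\psi(bt^2-at)}
=\chi(-1)\cdot(\theta\overline{\chi})(t)\,\psi(-bt^2+at),
\]
and the second is immediate.
\end{proof}

The next lemma is the standard computation that produces a complex design from a Sidon set~\cite{RoyS:07,BodmannH:16,JasperM:25}.
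For $S=\mathbb{F}_q^\times$, it describes the $q+1$ bases of Roy and Scott.

\begin{lemma}
\label{lem.complex}
Put $D:=|S|$.
Every self-adjoint operator $A$ on $\mathbb{C}^S$ satisfies
\[
\frac{D}{(D+1)q(q-1)}\sum_{a,\chi}\langle x_{a,\chi},Ax_{a,\chi}\rangle^2
+\frac{1}{D(D+1)}\sum_{t\in S}\langle e_t,Ae_t\rangle^2
=\int\langle x,Ax\rangle^2\,d\sigma(x).
\]
\end{lemma}

\begin{proof}
We have $\langle x_{a,\chi},Ax_{a,\chi}\rangle=\frac1D\sum_{s,t\in S}A_{st}\chi(t/s)\psi(a(t-s))$.
Square this and average over $(a,\chi)$.
By character orthogonality, the term $A_{st}A_{s't'}$ survives precisely when $t+t'=s+s'$ and $tt'=ss'$, that is, when $(t,t')$ is $(s,s')$ or $(s',s)$.
Hence,
\[
\frac{1}{q(q-1)}\sum_{a,\chi}\langle x_{a,\chi},Ax_{a,\chi}\rangle^2
=\frac{1}{D^2}\bigg((\tr A)^2+\tr(A^2)-\sum_{t\in S}A_{tt}^2\bigg).
\]
The left-hand side in the lemma therefore equals $((\tr A)^2+\tr(A^2))/(D(D+1))$, which is the well-known value of the integral.
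\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.weighted}]
Choose $S$ of size $2d$ and choose $\theta$ odd.
By Lemma~\ref{lem.symmetry}, we may use $J:=J_\theta$ in \eqref{eq.model} to identify $\mathbb{C}^S$ with $\mathbb{H}^d$.
This identification preserves the unit sphere and its measure $\sigma$.

Apply Lemma~\ref{lem.complex} to a self-adjoint $A$ that commutes with $J$.
The involution $\chi\mapsto\theta\overline{\chi}$ exchanges odd and even characters.
By \eqref{eq.pairing} and Lemma~\ref{lem.symmetry}, the terms indexed by $(a,\chi)$ and $(a,\theta\overline{\chi})$ are equal, as are those indexed by $t$ and $-t$.
We may therefore keep only the vectors $x_{a,\chi}$ with $\chi$ odd, along with one $e_t$ for each pair $\{t,-t\}$, provided we double the weights.
This gives \eqref{eq.design} with the stated sizes and weights.

Now suppose $q=2d+1$, so that $S=\mathbb{F}_q^\times$.
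For fixed $a$, the $2d$ vectors $x_{a,\chi}$ are orthonormal over $\mathbb{C}$, and $J$ sends those with $\chi$ odd to multiples of those with $\chi$ even.
By \eqref{eq.modulus}, the $d$ vectors with $\chi$ odd are orthonormal over $\mathbb{H}$.
The same reasoning applies to the retained $e_t$, for a total of $q+1=2d+2$ bases.
\end{proof}

\section{The approximate setting}

The \textbf{coherence} of unit vectors $\{x_i\}_{i\in[n]}$ in $\mathbb{H}^d$ is $\max_{i\neq j}|x_i^*x_j|$.
Let $\mu(d,n)$ denote its least possible value.
All such families satisfy the following inequalities (see~\cite{Waldron:20}):
\begin{equation}
\label{eq.potentials}
\frac{1}{n^2}\sum_{i,j\in[n]}|x_i^*x_j|^2\geq\frac1d,
\qquad
\frac{1}{n^2}\sum_{i,j\in[n]}|x_i^*x_j|^4\geq\frac{3}{d(2d+1)}.
\end{equation}
The first gives the \textit{Welch bound} $\mu(d,n)^2\geq\frac{n-d}{d(n-1)}$.
A tight projective $2$-design attains this bound, with $|x_i^*x_j|^2=\frac{2}{2d+1}$ for all $i\neq j$.
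We can solve all of these equations simultaneously up to a vanishing relative error:

\begin{theorem}
\label{thm.approximate}
There are unit vectors $\{y_i\}_{i\in[2d^2]}$ in $\mathbb{H}^d$ such that
\[
|y_i^*y_j|^2=\frac{1+O(d^{-0.23})}{d}
\qquad\text{for all }i\neq j,
\]
where the implied constant is absolute.
\end{theorem}

\begin{corollary}
Let $n=n(d)$ satisfy $n/d\to\infty$.
\begin{itemize}
\item[(a)]
If $n\leq2d^2$, then $d\mu(d,n)^2\to1$, and so the Welch bound is asymptotically sharp.
\item[(b)]
If $n\geq(2+\varepsilon)d^2$ for some fixed $\varepsilon>0$, then $\liminf d\mu(d,n)^2>1$, and so it is not.
\end{itemize}
\end{corollary}

\begin{proof}
For (a), compare the Welch bound with any $n$ of the vectors in Theorem~\ref{thm.approximate}.
For (b), the second inequality in \eqref{eq.potentials} gives
\[
d^2\mu(d,n)^4
\geq\frac{3d}{2d+1}-\frac{d^2}{n}
\geq\frac32-\frac{1}{2+\varepsilon}-o(1).
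\qedhere
\]
\end{proof}

The vectors $x_{a,\chi}$ fall short of Theorem~\ref{thm.approximate} because their inner products are too small when they share a label $a$ or $\chi$.
To correct this, we add a common vector to all members with a given label.
This idea appears in~\cite{deCaen:00,JedwabW:15}.
Giving each label a new coordinate, as de Caen does, would multiply our dimension by about $4$, and so we use nearly orthogonal vectors in the original space instead.
We control them with Weil's bound:

\begin{proposition}[see Chapter~II of~\cite{Schmidt:76}]
\label{prop.weil}
If $(b,a,\chi)\neq(0,0,\mathbf{1})$, then
\[
\bigg|\sum_{t\in\mathbb{F}_q^\times}\chi(t)\psi(bt^2+at)\bigg|\leq2\sqrt{q}.
\]
If in addition $b=0$, then the sum equals $0$ when $a=0$, equals $-1$ when $\chi=\mathbf{1}$, and has modulus $\sqrt{q}$ otherwise.
\end{proposition}

\begin{lemma}
\label{lem.puncture}
Let $q$ be the least odd prime power with $q\geq2d+1$, and put $\kappa:=(2d)^{-1/2}$.
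There is a set $S=-S$ of size $2d$ such that, for all distinct triples $(b,a,\chi)$ and $(b',a',\chi')$,
\begin{itemize}
\item[(a)]
$|\langle z_{b,a,\chi},z_{b',a',\chi'}\rangle|=O(d^{-1/2})$,
\item[(b)]
if $b=b'$, and either $a=a'$ or $\chi=\chi'$, then this modulus is $O(d^{-0.73})$, and
\item[(c)]
if $b=b'$, $a\neq a'$, and $\chi\neq\chi'$, then this modulus is $\kappa+O(d^{-0.73})$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $r:=q-1-2d$, which is even and is $O(d^{0.525})$ by \eqref{eq.gap}.
We claim there is a set $R=-R$ of size $r$ in $\mathbb{F}_q^\times$ such that
\begin{equation}
\label{eq.removed}
\bigg|\sum_{t\in R}\phi(t)\bigg|
\leq\frac{2r\sqrt{q}}{q-1}+\sqrt{40r\log q}
=O(d^{0.27})
\end{equation}
for every function $\phi(t)=\chi(t)\psi(bt^2+at)$ with $(b,a,\chi)\neq(0,0,\mathbf{1})$.

This is trivial for $r=0$.
Otherwise, draw $r/2$ of the pairs $\{t,-t\}$ uniformly without replacement, and let $R$ be their union.
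By Proposition~\ref{prop.weil}, the mean of the sum in \eqref{eq.removed} has modulus at most $2r\sqrt{q}/(q-1)$.
The real and imaginary parts of $\phi(t)+\phi(-t)$ lie in $[-2,2]$.
By Hoeffding's inequality for sampling without replacement~\cite{Hoeffding:63}, each part of the sum deviates from its mean by at least $\lambda$ with probability at most $2e^{-\lambda^2/(4r)}$.
For $\lambda=\sqrt{20r\log q}$, the total probability of these events is less than $2q^3\cdot2q^{-5}<1$.
This proves the claim.

Take $S:=\mathbb{F}_q^\times\setminus R$.
For distinct triples, \eqref{eq.removed} gives
\[
\langle z_{b,a,\chi},z_{b',a',\chi'}\rangle
=\frac{1}{2d}\sum_{t\in\mathbb{F}_q^\times}(\overline{\chi}\chi')(t)\,\psi\big((b'-b)t^2+(a'-a)t\big)+O(d^{-0.73}).
\]
Since $\sqrt{q}/(2d)=\kappa+O(d^{-0.975})$, all three statements follow from Proposition~\ref{prop.weil}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.approximate}]
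We may assume $d$ is large.
Take $q$, $\kappa$, and $S$ from Lemma~\ref{lem.puncture}, and identify $\mathbb{C}^S$ with $\mathbb{H}^d$ using $J:=J_\theta$ for an odd $\theta$.
For $a\in\mathbb{F}_q$ and $\chi$ odd, define
\[
y_{a,\chi}
:=z_{0,a,\chi}+(\sqrt2\kappa)^{1/2}\,z_{1,a,\mathbf{1}}+\kappa^{1/2}\,z_{1,0,\chi}.
\]
There are $\binom q2\geq2d^2$ such vectors.
The three triples in this definition are distinct, and so Lemma~\ref{lem.puncture}(a) gives $\|y_{a,\chi}\|^2=1+O(d^{-1/2})$.

Consider $y:=y_{a,\chi}$ and $y':=y_{a',\chi'}$ with $(a,\chi)\neq(a',\chi')$, and expand $\langle y,y'\rangle$ into nine terms.
Every term but the first has coefficient $O(d^{-1/4})$.
By Lemma~\ref{lem.puncture}(a), such a term is $O(d^{-3/4})$ unless its two triples coincide.
Since $\chi$ and $\chi'$ are nontrivial, this happens only for the two second summands when $a=a'$ and for the two third summands when $\chi=\chi'$.
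Thus,
\[
\langle y,y'\rangle
=\langle x_{a,\chi},x_{a',\chi'}\rangle+\sqrt2\kappa\,\delta_{aa'}+\kappa\,\delta_{\chi\chi'}+O(d^{-3/4}).
\]
By Lemma~\ref{lem.symmetry}, the last two summands of $Jy$ have first index $-1\notin\{0,1\}$.
Their triples do not occur in $y'$, and so
\[
\langle Jy,y'\rangle
=-\langle x_{a,\theta\overline{\chi}},x_{a',\chi'}\rangle+O(d^{-3/4}).
\]
Here, $\theta\overline{\chi}\neq\chi'$ since $\theta\overline{\chi}$ is even.
Parts (b) and (c) of Lemma~\ref{lem.puncture} now show that, up to an error of $O(d^{-0.73})$ in each entry,
\[
\big(|\langle y,y'\rangle|,~|\langle Jy,y'\rangle|\big)
=\left\{\begin{array}{cl}
(\sqrt2\kappa,0)&\text{if }a=a'\\
(\kappa,\kappa)&\text{if }a\neq a'.
\end{array}\right.
\]
In either case, \eqref{eq.modulus} gives $|y^*y'|^2=2\kappa^2+O(d^{-1.23})$.
Since $2\kappa^2=1/d$, normalizing any $2d^2$ of these vectors completes the proof.
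\end{proof}

\section{The Grassmannian setting}

Let $E_{\mathbb{F}}(d,k)$ denote the largest size of an equichordal family of $k$-dimensional subspaces of $\mathbb{F}^d$.
Over $\mathbb{C}$, Singer difference sets supply $(1-o(1))d^2$ equiangular lines~\cite{Konig:99}, and adding a common summand gives $E_{\mathbb{C}}(d,k)\sim d^2$ whenever $k=o(d)$.
We obtain the corresponding statement for the other two fields once $k$ is large:

\begin{theorem}
\label{thm.grassmannian}
Let $\mathbb{F}\in\{\mathbb{R},\mathbb{H}\}$, fix an odd integer $\ell\geq3$, and suppose $k=k(d)$ satisfies $k\geq4\ell+2$ and $k=o(d)$.
Then
\[
\liminf_{d\to\infty}\frac{E_{\mathbb{F}}(d,k)}{G_{\mathbb{F}}(d)}
\geq\Big(\frac{\ell}{\ell+6}\Big)^2.
\]
\end{theorem}

For fixed $k$, the limit inferior is therefore $1-O(1/k)$.
Since $\ell$ is arbitrary, Proposition~\ref{prop.bounds}(b) also gives the following:

\begin{corollary}
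\label{cor.grassmannian}
If $k\to\infty$ and $k=o(d)$, then
\[
E_{\mathbb{R}}(d,k)=\big(\tfrac12+o(1)\big)d^2,
\qquad
E_{\mathbb{H}}(d,k)=\big(2+o(1)\big)d^2.
\]
\end{corollary}

The proof starts from a family of almost the right size that has three distances.

\begin{lemma}
\label{lem.three}
Put $\rho:=1$ if $\mathbb{F}=\mathbb{H}$ and $\rho:=2$ if $\mathbb{F}=\mathbb{R}$.
Given an odd prime power $q\geq5$, put
\[
\varepsilon_1:=\frac{2\rho q}{(q-1)^2},
\qquad
\varepsilon_2:=\frac{\rho}{q-1}.
\]
There are a set $X$ with $\frac{q-3}{2}\leq|X|\leq\frac{q-1}{2}$ and orthogonal projections $\{P_{a,\chi}\}_{a\in\mathbb{F}_q,\chi\in X}$ of rank $\rho$ on $\mathbb{F}^{\rho(q-1)/2}$ such that
\[
\langle P_{a,\chi},P_{a',\chi'}\rangle
=\varepsilon_1-\varepsilon_1\delta_{aa'}-\varepsilon_2\delta_{\chi\chi'}
\qquad\text{whenever }(a,\chi)\neq(a',\chi').
\]
\end{lemma}

\begin{proof}
Take $S:=\mathbb{F}_q^\times$ and $J:=J_\theta$, where $\theta$ is odd if $\mathbb{F}=\mathbb{H}$ and $\theta=\mathbf{1}$ if $\mathbb{F}=\mathbb{R}$.
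The involution $\chi\mapsto\theta\overline{\chi}$ has no fixed points in the first case and two in the second.
Let $X$ contain one character from each orbit of size $2$, so that $\theta\overline{\chi}\neq\chi'$ for all $\chi,\chi'\in X$.
For $x:=x_{a,\chi}$ and $x':=x_{a',\chi'}$ with distinct labels, Lemma~\ref{lem.symmetry} and Proposition~\ref{prop.weil} give
\begin{equation}
\label{eq.three}
|\langle x,x'\rangle|^2+|\langle Jx,x'\rangle|^2
=\frac{1}{(q-1)^2}\cdot\left\{\begin{array}{cl}
0&\text{if }a=a'\\
q+1&\text{if }\chi=\chi'\\
2q&\text{otherwise.}
\end{array}\right.
\end{equation}
If $\mathbb{F}=\mathbb{H}$, let $P_{a,\chi}$ project onto the quaternionic line through $x$, and apply \eqref{eq.modulus}.

If $\mathbb{F}=\mathbb{R}$, then $J^2=I$, and $\mathbb{C}^S$ is the complexification of the fixed space of $J$, which is a real Hilbert space of dimension $q-1$.
The vectors $x$ and $Jx$ are orthonormal since $\chi\neq\overline{\chi}$.
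The projection onto their complex span commutes with $J$, and so it is the complexification of a real projection $P_{a,\chi}$ of rank $2$.
We have $|\langle Jx,Jx'\rangle|=|\langle x,x'\rangle|$ and $|\langle x,Jx'\rangle|=|\langle Jx,x'\rangle|$, and so $\langle P_{a,\chi},P_{a',\chi'}\rangle$ is twice the value in \eqref{eq.three}.
\end{proof}

To cancel the two Kronecker deltas, we attach to each label a vertex of a small regular simplex in an auxiliary Grassmannian.
Near an $\ell$-dimensional subspace, each new coordinate contributes $\ell$ tangent directions, and so one expects such a simplex to need only about $1/\ell$ coordinates per vertex.
The next two lemmas achieve this with exactly equal distances.

\begin{lemma}
\label{lem.unitaries}
For each odd $\ell\geq3$, there exists $\gamma_0>0$ with the following property.
For every $\gamma\in[-\gamma_0,\gamma_0]$, there are $\ell^2$ unitary matrices $\{W_\alpha\}$ in $\mathbb{C}^{\ell\times\ell}$ such that $\operatorname{Re}\tr(W_\alpha^*W_\beta)=\gamma$ whenever $\alpha\neq\beta$.
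\end{lemma}

\begin{proof}
Fix a linear order on the index set $(\mathbb{Z}/\ell\mathbb{Z})^2$, and define
\[
F\colon\operatorname{U}(\ell)^{\ell^2}\to\mathbb{R}^{\binom{\ell^2}{2}},
\qquad
F(W):=\big(\operatorname{Re}\tr(W_\alpha^*W_\beta)\big)_{\alpha<\beta}.
\]
It suffices to find a zero of $F$ at which the differential is surjective, since the image of $F$ then contains a neighborhood of the origin.

Let $T$ and $M$ be cyclic translation and modulation on $\mathbb{C}^\ell$, and put $D_\alpha:=T^{\alpha_1}M^{\alpha_2}$.
These unitaries form a trace-orthogonal basis of $\mathbb{C}^{\ell\times\ell}$, and $D_\alpha^*D_\beta$ is a unimodular multiple of $D_{\beta-\alpha}$.
For any real numbers $\varphi_\alpha$, the matrices $W_\alpha:=e^{\mathrm{i}\varphi_\alpha}D_\alpha$ satisfy $F(W)=0$.

Fix $\beta$.
For $\alpha\neq\beta$, put $B_\alpha:=W_\alpha^*W_\beta$ and $\alpha':=2\beta-\alpha$.
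Since $\ell$ is odd, the indices $\alpha$, $\alpha'$, and $\beta$ are distinct.
Both $B_{\alpha'}$ and $B_\alpha^*$ are multiples of $D_{\alpha-\beta}$, and so
\[
B_{\alpha'}=\lambda B_\alpha^*,
\qquad
\lambda=c_{\alpha\beta}\,e^{\mathrm{i}(2\varphi_\beta-\varphi_\alpha-\varphi_{\alpha'})},
\]
where $c_{\alpha\beta}$ is unimodular and does not depend on the phases.
Choose the phases generically, so that $\lambda\notin\mathbb{R}$ for every pair $\alpha\neq\beta$.

We claim that $\{B_\alpha-B_\alpha^*\}_{\alpha\neq\beta}$ is linearly independent over $\mathbb{R}$.
Different pairs $\{\alpha,\alpha'\}$ involve disjoint sets of basis matrices, so we may consider one pair at a time.
Suppose $u,v\in\mathbb{R}$ satisfy
\[
u(B_\alpha-B_\alpha^*)+v(\lambda B_\alpha^*-\overline{\lambda}B_\alpha)=0.
\]
Since $B_\alpha$ and $B_\alpha^*$ are independent over $\mathbb{C}$, we get $u=v\overline{\lambda}$, and so $u=v=0$, as claimed.

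For anti-Hermitian $K$, replace $W_\beta$ with $W_\beta e^{\tau K}$.
The derivative of $\operatorname{Re}\tr(W_\alpha^*W_\beta)$ at $\tau=0$ is
\[
\operatorname{Re}\tr(B_\alpha K)=\tfrac12\tr\big((B_\alpha-B_\alpha^*)K\big).
\]
By the claim, these are independent real functionals of $K$.
Now group the coordinates of $F$ by their larger index $\beta$.
Each group depends only on $\{W_\alpha\}_{\alpha\leq\beta}$, and we have shown that its partial differential in $W_\beta$ is surjective.
The differential of $F$ is thus block triangular with surjective diagonal blocks, and so it is surjective.
\end{proof}

\begin{lemma}
\label{lem.simplex}
For each odd $\ell\geq3$, there exists $\varepsilon_0>0$ with the following property.
For every $n\in\mathbb{N}$ and $\varepsilon\in(0,\varepsilon_0]$, there are orthogonal projections $\{Q_i\}_{i\in[n]}$ of rank $2\ell$ on a real Hilbert space of dimension at most $2n/\ell+4\ell$ such that $\langle Q_i,Q_j\rangle=2\ell-\varepsilon$ whenever $i\neq j$.
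\end{lemma}

\begin{proof}
Define $s\in(0,1)$ and $\gamma$ by
\[
2\ell(1-s)^2=2\ell-\varepsilon,
\qquad
\gamma:=-\frac{\ell s}{2(1-s)}.
\]
If $\varepsilon$ is small in terms of $\ell$ alone, then $|\gamma|\leq\gamma_0$, and Lemma~\ref{lem.unitaries} provides unitaries $\{W_\alpha\}$.
Put $m:=\lceil n/\ell^2\rceil$, and let $e_0,\ldots,e_m$ be the standard basis of $\mathbb{C}^{m+1}$.
For each $h\in[m]$ and each $\alpha$, define an isometry $U_{h,\alpha}\colon\mathbb{C}^\ell\to\mathbb{C}^\ell\otimes\mathbb{C}^{m+1}$ by
\[
U_{h,\alpha}v:=\sqrt{1-s}\,(v\otimes e_0)+\sqrt{s}\,(W_\alpha v\otimes e_h).
\]
For $(h,\alpha)\neq(h',\beta)$, the projections onto the ranges have inner product
\begin{align*}
\|U_{h,\alpha}^*U_{h',\beta}\|_F^2
&=\big\|(1-s)I+s\,\delta_{hh'}W_\alpha^*W_\beta\big\|_F^2\\
&=\ell(1-s)^2+\delta_{hh'}\big(2s(1-s)\gamma+\ell s^2\big)
=\ell(1-s)^2.
\end{align*}
Select $n$ of these $m\ell^2$ projections and regard them as real linear maps.
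This doubles their ranks and inner products, and the ambient real dimension is $2\ell(m+1)\leq2n/\ell+4\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.grassmannian}]
Take $\rho$ as in Lemma~\ref{lem.three}, and note that $G_{\mathbb{F}}(d)\sim2d^2/\rho^2$.
For large $d$, let $q$ be the largest prime such that
\begin{equation}
\label{eq.budget}
\frac{\rho q}{2}\Big(1+\frac6\ell\Big)+8\ell+k\leq d.
\end{equation}
Since $k=o(d)$, the prime number theorem gives $q\sim\frac{2d}{\rho}\cdot\frac{\ell}{\ell+6}$.
Take $X$, $\varepsilon_1$, $\varepsilon_2$, and $\{P_{a,\chi}\}$ from Lemma~\ref{lem.three}.
Both $\varepsilon_1$ and $\varepsilon_2$ tend to zero.
For large $d$, Lemma~\ref{lem.simplex} therefore provides $\{Q_a\}_{a\in\mathbb{F}_q}$ with parameter $\varepsilon_1$ and $\{R_\chi\}_{\chi\in X}$ with parameter $\varepsilon_2$.
We regard these real matrices as matrices over $\mathbb{F}$ and define
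\[
\Pi_{a,\chi}:=P_{a,\chi}\oplus Q_a\oplus R_\chi\oplus I_{k-4\ell-\rho}.
\]
These are orthogonal projections of rank $k$.
Since $|X|\leq q/2$ and $\rho\geq1$, they act on a space of dimension at most
\[
\frac{\rho q}{2}+\Big(\frac{2q}{\ell}+4\ell\Big)+\Big(\frac{q}{\ell}+4\ell\Big)+k
\leq d,
\]
where the inequality follows from \eqref{eq.budget}.
For $(a,\chi)\neq(a',\chi')$, we have
\begin{align*}
\langle\Pi_{a,\chi},\Pi_{a',\chi'}\rangle
&=\big(\varepsilon_1-\varepsilon_1\delta_{aa'}-\varepsilon_2\delta_{\chi\chi'}\big)
+\big(2\ell-\varepsilon_1+\varepsilon_1\delta_{aa'}\big)\\
&\qquad+\big(2\ell-\varepsilon_2+\varepsilon_2\delta_{\chi\chi'}\big)
+(k-4\ell-\rho)\\
&=k-\rho-\varepsilon_2.
\end{align*}
This value is constant and less than $k$, and so the ranges are distinct and equichordal.
Consequently,
\[
E_{\mathbb{F}}(d,k)
\geq\frac{q(q-3)}{2}
\sim\Big(\frac{\ell}{\ell+6}\Big)^2\cdot\frac{2d^2}{\rho^2}
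\sim\Big(\frac{\ell}{\ell+6}\Big)^2G_{\mathbb{F}}(d).
\qedhere
\]
\end{proof}

Our method does not reach $k=1$.
We do not know whether $\mathbb{H}^d$ contains $(2-o(1))d^2$ exactly equiangular lines, much less whether it admits a tight projective $2$-design for infinitely many $d$.
By Theorem~\ref{thm.approximate} and Corollary~\ref{cor.grassmannian}, any proof of an upper bound $(2-c)d^2$ with $c>0$ must break down both for nearly equal angles and for subspaces of slowly growing dimension.

\end{document}
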